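\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Andrews--El Bachraoui series]{The positivity threshold for the Andrews--El Bachraoui series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $m=3k-2$ is the threshold for the positivity of
\[
\sum_{n\ge 0}\frac{(q^{2n+2},q^{2n+2k};q^2)_\infty}{(q^{2n+1};q^2)_\infty^2}\,q^{2mn}.
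\]
For $m\ge 3k-1$, the coefficients change sign infinitely often. Among all the series with $m\le 3k-2$ taken together, at most finitely many coefficients fail to be positive, and none fails if $m<k$, if $k\le 2$, or if $k$ is sufficiently large. The case $m=1$ is a theorem of Chern and Wang.
\end{abstract}

\maketitle

\section{Introduction}

We call a real power series \emph{positive} if each of its coefficients is strictly positive, and \emph{nonnegative} if none is negative. We write $[q^N]F$ for the coefficient of $q^N$ in $F$. All \emph{$q$-Pochhammer symbols} and \emph{$q$-binomial coefficients} below have base $Q:=q^2$, so we abbreviate
\[
(a)_n:=(a;Q)_n=\prod_{j=0}^{n-1}(1-aQ^j),\qquad \qbinom{n}{j}:=\frac{(Q)_n}{(Q)_j(Q)_{n-j}}.
\]
Recall that $\qbinom{n+j}{j}$ is the generating polynomial, in the variable $Q$, of partitions that fit in a $j\times n$ box.

For positive integers $k$ and $m$, Andrews and El Bachraoui \cite[eq.~(1.2)]{AEB} introduced, up to a factor $q^m$, the series
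\begin{equation}\label{eq:F}
F_{k,m}(q)=\sum_{N\ge0}c_{k,m}(N)q^N:=\sum_{n\ge0}\frac{(Q^{n+1})_\infty(Q^{n+k})_\infty}{(qQ^n)_\infty^2}\,Q^{mn}.
\end{equation}
The number $c_{k,m}(N)$ counts certain two-color partitions of $N+m$, each signed by the parity of its number of even parts. They proved nonnegativity for $m=1$, $k\le4$ and for $k=2$, $m\le 3$, and conjectured it for all $F_{k,1}$ and for $F_{2,4}$ \cite[Conjectures~2.8 and 2.9]{AEB}. They also found negative coefficients in $F_{2,5}$, and asked whether $F_{2,m}$ is nonnegative for any $m>4$.

Banerjee, Bringmann, and Keith \cite{BBK} treated $F_{k,1}$ for $5\le k\le10$, and then Chern and Wang \cite[Theorem~1.2]{CW} proved that $F_{k,1}$ is positive for every $k$. More recently, Shen \cite[Theorems~1.2--1.4]{Shen} gave combinatorial proofs of the positivity of $F_{k,1}$, $F_{2,2}$ and $F_{2,3}$.

Our purpose is to locate the boundary of positivity in the whole two-parameter family.

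\begin{theorem}\label{th:main}
There are absolute constants $m_0$ and $C$ such that the following statements hold for all positive integers $k$ and $m$.
\begin{enumerate}
\item[(i)] Let $m\le 3k-2$. If $m<k$, or $k\le2$, or $m\ge m_0$, then $F_{k,m}(q)$ is positive.
\item[(ii)] If $m\le3k-2$, then $c_{k,m}(N)>0$ for all $N\ge Ck^8$.
\item[(iii)] If $m\ge3k-1$, then
\[
\liminf_{N\to\infty}\frac{c_{k,m}(N)}{N^{(m-k)/2-1/4}}<0<\limsup_{N\to\infty}\frac{c_{k,m}(N)}{N^{(m-k)/2-1/4}}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
If $k\le2$ or $k\ge m_0$, then $F_{k,m}(q)$ is positive if and only if $m\le3k-2$. Moreover, there are only finitely many triples $(k,m,N)$ with $m\le3k-2$ and $c_{k,m}(N)\le0$.
\end{corollary}

In particular, the conjecture on $F_{2,4}$ is true, and the question on $F_{2,m}$ has a negative answer.

\begin{remark}
We expect the finite set in the corollary to be empty, but we have not proved this. The pairs left open are those with $3\le k\le m<m_0$ and $m\le 3k-2$, and we have not computed $m_0$ or $C$.
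\end{remark}

The same threshold governs the companion series of Andrews and El Bachraoui,
\[
\sum_{N\ge0}D'(k,m,N)q^N:=F_{k,m}(q)-P_k(q),\qquad P_k(q):=\frac{(Q)_\infty(Q^k)_\infty}{(q)_\infty^2}.
\]
They conjectured \cite[Section~3]{AEB} that its coefficients are eventually nonnegative when $k>m$.

\begin{theorem}\label{th:D}
Let $k\ge2$. If $m\le3k-2$, then
\begin{equation}\label{eq:asym}
c_{k,m}(N)\sim\frac{(2k-4)!!}{(k-1)!\,((2k-3)!!)^2}\,N^{k-1}\qquad(N\to\infty),
\end{equation}
and $D'(k,m,N)>0$ for all large $N$. If $m\ge3k-1$, then $D'(k,m,N)$ changes sign infinitely often.
\end{theorem}

The range $m<k$ follows quickly from the identity \eqref{eq:CW} of Chern and Wang. For $m\ge k$, the series involves a Lambert series multiplied by a rational function with a pole of order $m-k$ at $q=-1$. The resulting oscillation competes with the main term \eqref{eq:asym}. We control it by Dirichlet's hyperbola method when $N$ is large in terms of $k$, and by the saddle point method, as used for restricted partitions by Szekeres \cite{Sz}, otherwise. The proof of the sign changes is in the spirit of Hardy's work on the divisor problem \cite{Hardy}.

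The bibliography of \cite{LX} lists a submitted manuscript entitled \emph{Proofs of two conjectures of Andrews and El Bachraoui on positive $q$-series}. We have not seen it, and it may contain special cases of our results, such as the one for $F_{2,4}$.

\section{Reformulations and the case $m<k$}

It is convenient to put
\[
K:=k-1,\qquad r:=m-k,\qquad G_{K,r}:=F_{k,m}.
\]
The condition $m\le3k-2$ then reads $r\le2K$. By Gauss' identity $\psi(q):=(Q)_\infty/(q)_\infty=\sum_{n\ge0}q^{n(n+1)/2}$, we have
\begin{equation}\label{eq:PPhi}
F_{k,m}=P_k\Phi,\qquad P_k=\frac{\psi(q)^2}{(Q)_K},\qquad \Phi:=\sum_{n\ge0}\frac{(q)_n^2\,Q^{mn}}{(Q)_n(Q^k)_n}.
\end{equation}
Note that $P_k$ is positive for $k\ge2$. Splitting the factor $1-Q^{n+k}$ off the summand of \eqref{eq:F} gives $F_{k+1,m}=F_{k,m}+Q^kF_{k+1,m+1}$, that is,
\begin{equation}\label{eq:rec}
G_{K,r-1}=G_{K-1,r}+Q^KG_{K,r}.
\end{equation}
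The \emph{$q$-Gauss sum} \cite[eq.~(1.5.1)]{GR} evaluates $\Phi$ when $k=m+1$, and yields
\[
G_{j,-1}=R_j:=\frac{(Q)_{j-1}}{(q)_j^2}\qquad(j\ge1).
\]
Chern and Wang \cite[proof of Theorem~1.3]{CW} showed that
\begin{equation}\label{eq:CW}
R_j=\frac1{1-Q^j}\sum_{i=0}^j\qbinom{j}{i}\frac{q^i}{(qQ^i)_{j-i}(qQ^{j-i})_i}.
\end{equation}
All terms here are nonnegative and the term $i=0$ is positive, so $R_j$ is positive.

\begin{lemma}\label{le:finite}
If $m<k$, then
\[
F_{k,m}=\sum_{n=0}^{k-m-1}\qbinom{k-m-1}{n}Q^{n(n+m)}R_{m+n},
\]
and hence $F_{k,m}$ is positive.
\end{lemma}

\begin{proof}
Use induction on $l=k-m-1$. The case $l=0$ is $F_{m+1,m}=R_m$. The inductive step follows from \eqref{eq:rec} and $\qbinom{l+1}{n}=\qbinom{l}{n}+Q^{l+1-n}\qbinom{l}{n-1}$.
\end{proof}

For $K,r\ge0$, Andrews and El Bachraoui \cite[Section~2]{AEB} deduced from Heine's transformation that
\begin{equation}\label{eq:Heine}
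G_{K,r}=\sum_{n\ge0}f_n,\qquad f_n:=\frac{q^n(Q^{n+1})_{K+r}}{(q)_K(qQ^{n+K})_{r+1}}.
\end{equation}
In particular, with $d(\cdot)$ the divisor function,
\[
G_{0,0}=L(q):=\sum_{n\ge0}\frac{q^n}{1-q^{2n+1}}=\sum_{N\ge0}d(2N+1)q^N,
\]
which settles $k=m=1$. We also need the partial fraction expansion
\begin{gather*}
\frac{(Qy)_{K+r}}{(qQ^Ky)_{r+1}}=\Pi(y)+\sum_{s=0}^r\frac{q^{K+s}(q)_K\,\gamma_s}{1-qQ^{K+s}y},\\
\gamma_s:=(-1)^Kq^{-K(K+1+2s)}\frac{(qQ^K)_s(q)_{r-s}}{(Q)_s(Q)_{r-s}},
\end{gather*}
where $\Pi$ is a polynomial in $y$ over $\mathbb Z[q,q^{-1}]$. Setting $y=Q^n$ and summing gives
\begin{equation}\label{eq:AB}
G_{K,r}=A(q)L(q)+B(q),
\end{equation}
with the rational functions
\[
A=\sum_{s=0}^r\gamma_s,\qquad B=\frac1{(q)_K}\sum_{n\ge0}q^n\Pi(Q^n)-\sum_{s=0}^r\gamma_s\sum_{n=0}^{K+s-1}\frac{q^n}{1-q^{2n+1}}.
\]

\section{A ``hyperbola'' trick}\label{se:hyp}

In this section we prove Theorem~\ref{th:main}(ii). The recurrence \eqref{eq:rec} reduces $G_{K,r}$ to the series $R_j$ and $H_s:=G_{0,s}$, so we first estimate these.

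\begin{lemma}\label{le:R}
For $j\ge1$ and $N\ge0$,
\[
\frac{(2N)^j}{j\,(2j)!}\le[q^N]R_j\le\frac{2j\,(2N+4j^2)^j}{(2j)!}.
\]
\end{lemma}

\begin{proof}
Comparison with volumes shows that, for positive integers $a_1,\dots,a_j$,
\[
\frac{N^j}{j!\prod a_i}\le[q^N]\frac1{(1-q)\prod(1-q^{a_i})}\le\frac{(N+\sum a_i)^j}{j!\prod a_i}.
\]
The terms $i=0$ and $i=j$ of \eqref{eq:CW} add up to $1/((1-q^j)(q)_j)$, which gives the lower bound. For the upper bound, replace $1/(1-Q^j)$ by $1/(1-q)$ in \eqref{eq:CW}. Then use
\[
\sum_{i=0}^j\binom ji(2i-1)!!\,(2j-2i-1)!!=(2j)!!\le2j\,(2j-1)!!.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:H}
For $s\ge1$ and $N\ge0$,
\[
\big|[q^N]H_s\big|\le\frac{(\sqrt{2N}+18s)^s}{s\cdot s!}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Heine} and the $q$-binomial theorem,
\[
H_s=\sum_{n,i\ge0}\qbinom{n+s}{s}(Q^{i+1})_s\,q^{n+i+2ni}.
\]
The summand is symmetric in $n$ and $i$, so we may sum over $i\ge n$ and over $i\ge n+1$ and add the results. Expanding $(Q^{i+1})_s$, we obtain
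\begin{equation}\label{eq:hyp}
H_s=\sum_{\delta\in\{0,1\}}\ \sum_{S\subseteq\{1,\dots,s\}}(-1)^{|S|}\sum_{n\ge0}\qbinom{n+s}{s}\frac{q^{n+2\Sigma S+(n+\delta)M}}{1-q^M},
\end{equation}
where $M:=2n+2|S|+1$ and $\Sigma S$ is the sum of the elements of $S$.

Let $u_n\ge0$ be the coefficient of $q^N$ in the $n$th term of the inner sum. It vanishes for $n>\sqrt{N/2}$. As $M$ is odd, $u_n$ is at most the number of $s$-subsets of $\{1,\dots,n+s\}$ whose sum lies in a certain class modulo $M$. If $n\ge s-1$, then $M\ge n+s$, so any $s-1$ elements of such a subset determine the last one, and $u_n\le(n+s)^{s-1}/s!$. If $n<s-1$, then $s\ge2$ and $u_n\le(2s)^s/s!\le(8s)^{s-1}/s!$. Each sign occurs for $2^s$ pairs $(\delta,S)$, and therefore
\[
\big|[q^N]H_s\big|\le\frac{2^s}{s!}\sum_{0\le n\le\sqrt{N/2}}(n+8s)^{s-1}\le\frac{2^s(\sqrt{N/2}+8s+1)^s}{s\cdot s!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(ii)}]
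We may assume that $K\ge1$ and $0\le r\le2K$. Iterate \eqref{eq:rec} in the form $G_{K,r}=Q^{-K}(G_{K,r-1}-G_{K-1,r})$ until the first index is $0$ or the second is $-1$. Counting lattice paths, we find that $G_{K,r}$ is a sum of the following terms, in each of which $0\le a\le6K^2$:
\begin{itemize}
\item one term $q^{-a}R_K$;
\item $\binom{r+l}{l}\le(3K)^l$ terms $\pm q^{-a}R_{K-l}$, for each $1\le l<K$;
\item $\binom{K-1+r-s}{r-s}\le K^{2K-s}$ terms $\pm q^{-a}H_s$, for each $0\le s\le r$.
\end{itemize}
Let $N\ge CK^8$ with $C$ large, and put $X:=(2N)^K/(K\,(2K)!)$. By Lemma~\ref{le:R}, the first term contributes at least $X$ to the coefficient of $q^N$, and the terms with $R_{K-l}$ contribute $O(K^2(6K^3/N)^lX)$. By Lemma~\ref{le:H} and the bound $d(n)\le2\sqrt n$, the terms with $H_s$ for a given $s<2K$ contribute
\[
O\Big(K^2\big(2K^2/\sqrt{2N}\big)^{2K-\max(s,1)}X\Big).
\]
The series $H_{2K}$ occurs at most once, and contributes at most $(\frac12+O(K^2/\sqrt N))X$ in absolute value. All implied constants are absolute. Hence
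\[
[q^N]G_{K,r}\ge\Big(\frac12-O\big(K^4/\sqrt N\big)\Big)X>0.\qedhere
\]
\end{proof}

\section{The case $k=2$}

The series $F_{2,m}$ is positive for $m\le3$ by \cite[Theorems~1.2--1.4]{Shen}. It remains to treat $F_{2,4}=G_{1,2}$. Here $\Pi=q^{-3}$, and \eqref{eq:AB} simplifies to
\begin{equation}\label{eq:F24}
q^6F_{2,4}=b(q)-a(q)L(q),
\end{equation}
where
\[
a(q)=3q^2+\frac1{1+q^2}-\frac{2q^3}{(1+q)^2},\qquad
b(q)=\frac{1+2q+3q^2+2q^3+3q^4-q^6-2q^7}{(1-q^2)(1-q^4)}.
\]
The coefficients of $b(q)$ are $b_0=1$, $b_1=2$ and, for $j\ge2$,
\[
b_j=\tfrac{3j+4}2,\ \tfrac{j+7}2,\ \tfrac{3j+2}2,\ \tfrac{j+5}2\quad\text{according as}\quad j\equiv0,1,2,3\pmod4.
\]
With $M=2n+1$, we have $1=\sum_{n\ge0}q^{2n^2}(1-q^{2M})$, and the case $s=0$ of \eqref{eq:hyp} reads $L=\sum_{n\ge0}q^{2n^2+2n}(1+q^M)/(1-q^M)$. Thus
\begin{equation}\label{eq:TM}
q^6F_{2,4}=\sum_{n\ge0}q^{2n^2}T_{2n+1},\qquad T_M:=(1-q^{2M})b(q)-q^{M-1}\frac{1+q^M}{1-q^M}\,a(q).
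\end{equation}

\begin{lemma}\label{le:T}
All coefficients of $T_1$ are at least $-5$. For odd $M\ge3$, the series $T_M$ is nonnegative, and $[q^j]T_M\ge M-3$ for $j\ge2M+2$.
\end{lemma}

\begin{proof}
Direct simplification gives
\[
T_1=-q^2-2q^3-\frac{3q^4+4q^5+5q^6+4q^7}{1-q^4}.
\]
For $M\ge3$, write $[q^j]T_M=\Delta_j-x_j-y_j-z_j$. Here $\Delta_j=b_j-b_{j-2M}$, with $b_j=0$ for $j<0$, and $x_j,y_j,z_j$ come from the three summands of $a(q)$, in order.

The nonzero terms of the convolution defining $y_j$ alternate in sign and are $\pm2$, except for at most one end term $\pm1$. So $|y_j|\le2$. For $j\le M$ we have $x_j=z_j=0$. For $j>M$, put $i=j-M-1$ and let $\|i\|$ be the distance from $i$ to $2M\mathbb Z$. Then $z_j=2(-1)^j\|i\|$, while $x_j$ is $3$ if $i=0$, is $6$ if $i$ is a positive multiple of $M$, and is $0$ otherwise. Since $i\equiv j\pmod2$, it follows that $x_j+z_j\le0$ for odd $j$, and $x_j+z_j\le2M$ for even $j$.

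If $j\ge2M+2$, then $\Delta_j\ge M-1$ for odd $j$ and $\Delta_j\ge3M-1$ for even $j$. This gives $[q^j]T_M\ge M-3$. If $1\le j\le2M+1$, then $\Delta_j\ge2$, which suffices when $j$ is odd or $j\le M$. For even $j$ with $M<j\le2M$, we have $\Delta_j\ge3j/2$ and $x_j+z_j\le j-1$, which again suffices. Finally, $[q^0]T_M=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(i)} for $k=2$]
If $N\ge28$, then the terms $n=2$ and $n=3$ of \eqref{eq:TM} contribute at least $2$ and $4$ to the coefficient of $q^{N+6}$. Hence $c_{2,4}(N)\ge2+4-5>0$. By \eqref{eq:F24}, the values of $c_{2,4}(N)$ for $0\le N\le27$ are
\begin{gather*}
1,2,2,4,4,4,7,6,8,8,9,12,9,14,\\
11,14,17,14,20,12,21,20,20,24,18,28,20,28.\qedhere
\end{gather*}
\end{proof}

\section{The case of large $m$}

In this section, implied constants and the positive constants $c,c_1$ are absolute. The value of $c$ may change from line to line.

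\subsection*{An inequality for dilogarithms}
For $z=\sigma+i\varphi$ with $\sigma>0$, and for $\nu\ge0$, put $\ell^\pm(u):=\log|1\pm e^{-zu}|$ and
\begin{gather*}
\mathcal R(z,\nu):=\int_\nu^{\nu+3}\ell^-(u)\,du-\int_0^1\ell^+(u)\,du-\int_{\nu+1}^{\nu+3}\ell^+(u)\,du,\\
\mu(\sigma):=-\int_0^1\log(1-e^{-\sigma u})\,du=\frac{\pi^2/6-\Li_2(e^{-\sigma})}{\sigma}.
\end{gather*}
These will be the exponential growth rates of $f_n$ near $q=-1$ and of the main term, respectively.

\begin{lemma}\label{le:dilog}
We have $\mathcal R(z,\nu)\le\mu(\sigma)-c\min(1,1/\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $\varphi\ge0$. Let $\chi(x):=\frac12(\Li_2(x)-\Li_2(-x))$. Termwise integration gives
\[
\mathcal R=\Re\frac{-\frac{\pi^2}{12}-\Li_2(e^{-\nu z})+2\chi(e^{-(\nu+3)z})+\Li_2(-e^{-(\nu+1)z})-\Li_2(-e^{-z})}{z}.
\]
On the unit circle, and hence on the unit disk, we have $\Re\Li_2\ge-\pi^2/12$ and $|\Im\Li_2|\le\Im\Li_2(e^{\pi i/3})<1.015$. Therefore
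\begin{equation}\label{eq:dilog1}
\mathcal R\le\frac{1.015\,\varphi}{|z|^2}+\frac{2\Li_2(e^{-\sigma})+2\chi(e^{-3\sigma})}{|z|}.
\end{equation}
Also, from $-\log(1-e^{-x})\ge-\log x+x/2-x^2/24$ we get
\begin{equation}\label{eq:mu}
\mu(\sigma)\ge\lambda(\sigma):=1-\log\sigma+0.23\sigma\qquad(0<\sigma\le1.2).
\end{equation}

\emph{Case 1: $\sigma\ge1.2$.} Since $\Li_2(e^{-1.2})<0.328$ and $\chi(e^{-3.6})<0.028$, inequality \eqref{eq:dilog1} yields
\[
\sigma(\mu-\mathcal R)\ge\pi^2/6-0.508-3\Li_2(e^{-\sigma})-2\chi(e^{-3\sigma})>0.09.
\]

\emph{Case 2: $\sigma\le1.2$ and $\varphi\ge2$.} Substituting $\Li_2(e^{-\sigma})=\pi^2/6-\sigma\mu$ in \eqref{eq:dilog1}, we get
\[
\mu-\mathcal R\ge(1+\sigma)\lambda(\sigma)-\chi(e^{-3\sigma})-2.153.
\]
Both $(1+\sigma)\lambda(\sigma)$ and $\chi(e^{-3\sigma})$ decrease on $(0,1.2]$. Their values at the endpoints give the following bounds, so $\mu-\mathcal R>0.04$.
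\[
\begin{array}{c|cccc}
\sigma\in&(0,0.12]&[0.12,0.3]&[0.3,0.6]&[0.6,1.2]\\\hline
(1+\sigma)\lambda(\sigma)>&3.52&2.95&2.63&2.40\\
\chi(e^{-3\sigma})<&1.24&0.75&0.42&0.17
\end{array}
\]

\emph{Case 3: $\sigma\le1.2$ and $\varphi\le2$.} By continuity we may take $\varphi>0$. Write $\mathcal R=J+I$, where
\[
J=\int_\nu^{\nu+1}\ell^-(u)\,du-\int_0^1\ell^+(u)\,du,\qquad I=\int_{\nu+1}^{\nu+3}\log|\tanh(zu/2)|\,du.
\]
For $0\le u\le1$ we have $|1+e^{-zu}|\ge(1+e^{-\sigma u})\cos(\varphi u/2)$, and $-\log\cos y\le0.62y^2$ on $[0,1]$. Hence $J\le0.052\varphi^2$.

Put $\epsilon=\sigma/\varphi$ and $y=\varphi u/2$. Then
\[
|\tanh(zu/2)|^2\le1+\Omega(y),\qquad\Omega(y):=\frac{\max(0,-\cos2y)}{\sinh^2\epsilon y+\cos^2y}.
\]
The variable $y$ runs over an interval of length $\varphi<\pi$, and $\Omega(y+\pi)\le\Omega(y)$ for $y\ge0$. We apply Jensen's inequality, substitute $y=\pi/2+v$, and use $v^2\cos2v\le\sin^2v$. This gives
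\[
e^I\le1+\frac1\varphi\int_0^\pi\Omega(y)\,dy\le1+\frac1\varphi\int_{-\pi/4}^{\pi/4}\frac{dv}{\epsilon^2(\pi/2+v)^2+v^2}.
\]
The last integrand has integral $2/\epsilon$ over $\mathbb R$, and it is at least $1/((1+\epsilon^2)v^2)$ for $v\le-\pi/4$. Consequently,
\[
e^I\le1+\frac2\sigma-\frac{4\varphi}{\pi|z|^2}.
\]
Thus $\sigma e^{\mathcal R}\le1.08(2+\sigma)$ if $\varphi\le1.2$, and $\sigma e^{\mathcal R}\le1.24(2+0.54\sigma)$ if $1.2\le\varphi\le2$. On $[0,1.2]$ both bounds are strictly smaller than $2.718+0.625\sigma$, which is at most $\sigma e^{\mu}$ by \eqref{eq:mu}. So $\mathcal R\le\mu-c$.
\end{proof}

\subsection*{The major and minor arcs}
We now let $K\to\infty$, with
\begin{equation}\label{eq:range}
2K-2\le r\le2K,\qquad K\le N\le K^9.
\end{equation}
All estimates are uniform in $r$ and $N$. We compare $G_{K,r}$ with
\[
W(q):=\frac1{(1-q)(Q)_K}=\prod_{a\in\mathcal A}\frac1{1-q^a},\qquad\mathcal A:=\{1,2,4,6,\dots,2K\}.
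\]
Define $t>0$ by $\sum_{a\in\mathcal A}a/(e^{at}-1)=N$, and put
\[
\rho:=e^{-t},\qquad\kappa:=\min(K,1/t),\qquad q=\rho e^{i\theta}.
\]
Then $N\asymp\kappa/t$, so $K^{-9}\ll t\ll K^{-1/2}$ and $\kappa\gg\sqrt K$. By comparison with integrals,
\begin{equation}\label{eq:logW}
\log W(\rho)=K\mu(2Kt)+O(\log K),\qquad K\mu(2Kt)\gg\kappa.
\end{equation}
We shall also use the estimate
\begin{equation}\label{eq:decay}
\frac{(\rho^2;\rho^2)_K}{|(Q)_K|}=\prod_{j=1}^K\Big(1+\frac{\sin^2j\theta}{\sinh^2jt}\Big)^{-1/2}\le e^{-c_1\kappa\min(1,\theta^2/t^2)}\qquad(|\theta|\le\pi/2).
\end{equation}
To see it, keep only the factors with $j\le\kappa$, for which $\sinh jt\ll jt\le1$. If $\kappa|\theta|\le\pi/2$, use $|\sin j\theta|\gg j|\theta|$. Otherwise, use $\sum_{j\le\kappa}\sin^2j\theta\ge(\kappa-1)/4$.

\begin{lemma}\label{le:major}
Uniformly for $|\theta|\le t$, we have $G_{K,r}(q)=(\pi/2+o(1))W(q)$.
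\end{lemma}

\begin{proof}
By \eqref{eq:PPhi}, $G_{K,r}=(1-q)\psi(q)^2\Phi\,W$. Poisson summation shows that $(1-q)\psi(q)^2\to\pi/2$ uniformly in the sector $|\theta|\le t$ as $t\to0$. It remains to show that $\Phi\to1$.

We have $|1-q^a|=\rho^{a/2}s(a)$, where $s(a)^2=2(\cosh at-\cos a\theta)$. For $|\theta|\le t$, this is a power series in $a^2$ with nonnegative coefficients and no constant term, so $s(a)/a$ is increasing. The ratio of the terms $n+1$ and $n$ of $\Phi$ therefore has modulus
\[
\rho^{2m-k}\frac{s(2n+1)^2}{s(2n+2)s(2n+2k)}\le\frac{(n+1/2)^2}{(n+1)(n+k)}.
\]
Hence
\[
|\Phi-1|\le\frac2k\sum_{n\ge1}\prod_{j=0}^{n-1}\frac{(j+1/2)^2}{(j+1)(j+2)}\ll\frac1k.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:minor}
For large $K$ and $t\le|\theta|\le\pi$, we have $|G_{K,r}(q)|\le W(\rho)e^{-c\kappa}$.
\end{lemma}

\begin{proof}
Since $\sum_n\rho^n\ll K^9$, it suffices by \eqref{eq:Heine} to prove
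\begin{equation}\label{eq:fn}
|f_n|\le\rho^nW(\rho)e^{-c\kappa}\qquad\text{for all }n\ge0.
\end{equation}
By Dirichlet's approximation theorem, $q=\zeta e^{-\tau}$, where $\zeta$ is a root of unity of order $h\le\sqrt\kappa$, and $\tau=t+i\eta$ with $|\eta|\ll1/(h\sqrt\kappa)$. Let $p$ be the order of $\zeta^2$, and put $E:=\sqrt\kappa\log K$. Note that $E=o(\kappa)$. We claim that, for integers $a\ge1$ and $0\le b\le4K$,
\begin{equation}\label{eq:prod}
\log|(q^a)_b|=\frac1p\int_{a/2}^{a/2+b}\log\big|1-\zeta^{ap}e^{-2p\tau v}\big|\,dv+O(E).
\end{equation}

For $0\le l<p$, let $\phi_l(v):=\log|1-\zeta^{a+2l}e^{-2\tau v}|$. This is $O(\log K)$ on the interval of integration, and we bound its total variation there. The part with $v\le1/t$ has length $O(\kappa)$, and it splits into $O(1+\kappa|\eta|)$ intervals on which $\phi_l$ is monotone. Indeed, $e^{4tv}\frac{d}{dv}e^{2\phi_l(v)}$ is a nonzero constant plus a function of the form $\alpha e^{2tv}\cos(2\eta v+\beta)$, so Rolle's theorem applies. On the part with $v\ge1/t$ we have $|\phi_l'|\ll|\tau|e^{-2tv}$, so the variation there is $O(\kappa|\tau|)=O(1+\kappa|\eta|)$. It follows that
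\[
\sum_{\substack{0\le j<b\\ j\equiv l\ (\mathrm{mod}\ p)}}\phi_l(a/2+j)=\frac1p\int_{a/2}^{a/2+b}\phi_l(v)\,dv+O\big((1+\kappa|\eta|)\log K\big).
\]
Summing over $l$ proves \eqref{eq:prod}.

Apply \eqref{eq:prod} to the three products in $f_n$, and put $z=2pK\tau$ and $\nu=n/K$. Moving an endpoint of integration by $O(1)$ costs only $O(\log K)$. Note that $\mu(\Re z)\le\mu(2Kt)$, since $\mu$ is decreasing.

If $h$ is even, then $\zeta^{ap}=(-1)^a$, and so
\[
\log|\rho^{-n}f_n|=\frac Kp\,\mathcal R(z,\nu)+O(E).
\]
By Lemma~\ref{le:dilog}, the main term is at most $K\mu(2Kt)-c\kappa$ when $p=1$, and at most $\frac12K\mu(2Kt)$ when $p\ge2$. Thus \eqref{eq:fn} follows from \eqref{eq:logW}.

If $h$ is odd, then $p=h$ and $\zeta^{ap}=1$, and so
\[
\log|\rho^{-n}f_n|=\frac Kp\Big(\int_\nu^{\nu+1}\ell^-(u)\,du-\int_0^1\ell^-(u)\,du\Big)+O(E).
\]
Each of the two integrals has modulus at most $\mu(\Re z)$. For $p\ge3$ the main term is therefore at most $\frac23K\mu(2Kt)$, which gives \eqref{eq:fn}.

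Finally, let $h=1$, so that $t\le|\theta|\le\pi/2$. By \eqref{eq:prod}, the last display says that
\[
|\rho^{-n}f_n|=e^{O(E)}\,\bigg|\qbinom{n+K}{K}\bigg|=e^{O(E)}\,\frac{|(Q^{n+1})_K|}{|(Q)_K|}.
\]
If $\rho^{2n}\le c_1/2$, then $|(Q^{n+1})_K|\le e^{c_1\kappa/2}$, and \eqref{eq:fn} follows from \eqref{eq:decay}. Otherwise, we bound the $q$-binomial coefficient by its value at $Q=\rho^2$. This value is at most
\[
W(\rho)\prod_{1\le j\le\kappa}(1-\rho^{2n+2j})\le W(\rho)e^{-c\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(i)} for $m\ge m_0$]
Assume first \eqref{eq:range}, and put
\[
V:=\sum_{a\in\mathcal A}\frac{a^2\rho^a}{(1-\rho^a)^2}\asymp\frac{\kappa}{t^2}.
\]
The third derivative of $\log W(\rho e^{i\theta})$ in $\theta$ has modulus at most $\sum_{a\in\mathcal A}2a^3\rho^a/(1-\rho^a)^3\ll\kappa/t^3$. By the choice of $t$,
\[
\frac{W(\rho e^{i\theta})}{W(\rho)}e^{-iN\theta}=\exp\Big(-\frac{V\theta^2}2+O\Big(\frac{\kappa|\theta|^3}{t^3}\Big)\Big).
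\]
For $|\theta|\le t$, the left-hand side has modulus at most $e^{-cV\theta^2}$ by \eqref{eq:decay}. Substitute $\theta=y/\sqrt V$, and note that $t\sqrt V\to\infty$. Lemma~\ref{le:major} and dominated convergence give
\[
\frac1{2\pi}\int_{-t}^tG_{K,r}(\rho e^{i\theta})e^{-iN\theta}\,d\theta=\Big(\frac\pi2+o(1)\Big)\frac{W(\rho)}{\sqrt{2\pi V}}.
\]
The rest of the circle is negligible by Lemma~\ref{le:minor}, because $V\le K^{O(1)}$ and $\kappa\gg\sqrt K$. Cauchy's formula now shows that $[q^N]G_{K,r}>0$ once $K$ is large.

For $N<K$, the coefficient agrees with that of $P_k$ and is positive. For $N>K^9$ and $K$ large, Theorem~\ref{th:main}(ii) applies. Hence there is a $K_0$ such that $G_{K,r}$ is positive whenever $K\ge K_0$ and $2K-2\le r\le2K$.

We now show by induction on $2K-r$ that $G_{K,r}$ is positive whenever $0\le r\le2K$ and $K+r\ge3K_0$. If $2K-r\le2$, this has just been proved, since $K\ge K_0$. If $2K-r\ge3$, then \eqref{eq:rec} gives
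\[
G_{K,r}=G_{K-1,r+1}+Q^KG_{K,r+1},
\]
and the inductive hypothesis applies to both series on the right. Together with Lemma~\ref{le:finite}, this proves the claim with $m_0=3K_0+1$.
\end{proof}

\section{Sign changes}

In this section $K\ge0$ and $r\ge2K+1$ are fixed. We begin with the behavior of $L(q)$ near $q=-1$. For $\Re w>0$,
\[
L(-e^{-w})=\frac{e^{w/2}}2Z(w),\qquad Z(w):=\sum_{n\ge0}\frac{(-1)^n}{\cosh((n+\frac12)w)}.
\]

\begin{lemma}\label{le:Z}
Uniformly for $\pi/4\le\arg w<\pi/2$,
\[
Z(w)=\frac\pi{iw}Z\Big(\frac{\pi^2}w\Big)+O(1).
\]
\end{lemma}

\begin{proof}
In the half-plane $\Re u>0$, the function $\pi/(\cos\pi u\,\cosh wu)$ has poles at $u=n+\frac12$ and $u=\pi i(n+\frac12)/w$, for $n\ge0$. The residues in these two families sum to $-Z(w)$ and $\frac\pi{iw}Z(\pi^2/w)$. The function decays exponentially on large semicircles that keep a fixed distance from the poles. So the sum of all residues is, up to sign, $1/(2\pi i)$ times the integral along $u=iy$, $y\in\mathbb R$. On this line,
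\[
|\cosh wu|^2=\cos^2(y\Re w)+\sinh^2(y\Im w)\ge1,
\]
so the integral is at most $\int_{\mathbb R}\pi\,dy/\cosh\pi y$ in modulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(iii)}]
Put $q=-e^{-w}$. As $w\to0$, the rational functions in \eqref{eq:AB} satisfy
\[
A\sim(-1)^K\sum_{s=0}^r\frac{w^{-r}}{s!\,(r-s)!}=\frac{(-1)^K2^r}{r!\,w^r},\qquad B=O(|w|^{-r}).
\]
Fix a small $\delta>0$, and let $w=t+i\theta$ with $t\to0^+$ and $\theta\in\mathcal I:=[\delta\sqrt t,2\delta\sqrt t]$. Then
\[
\frac{\pi^2}w=\frac{\pi^2t}{\theta^2}-\frac{i\pi^2}\theta+O(\sqrt t).
\]
Also, $Z(x)=2e^{-x/2}(1+O(e^{-\Re x}))$ for $\Re x\ge1$. Lemma~\ref{le:Z} therefore gives
\[
G_{K,r}(-e^{-w})\,e^{-i\pi^2/(2\theta)}=\alpha\,\theta^{-r-1}e^{-\pi^2t/(2\theta^2)}(1+\varepsilon),
\]
where $\alpha\ne0$ is a constant, and $|\varepsilon|\le1/2$ if $\delta$ and then $t$ are small enough. The integral of this expression over $\mathcal I$ has modulus $\gg t^{-r/2}$.

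On the other hand, the second derivative test \cite[Lemma~4.4]{Tit} shows that, uniformly in $N$,
\[
\int_{\mathcal I}e^{-iN\theta-i\pi^2/(2\theta)}\,d\theta\ll t^{3/4}.
\]
Integrating the power series termwise, we conclude that
\[
\sum_{N\ge0}|c_{k,m}(N)|e^{-Nt}\gg t^{-r/2-3/4}.
\]
For $0<q<1$, however, \eqref{eq:Heine} gives $0<G_{K,r}(q)\le L(q)/(q)_K$. Since $r\ge2K+1$,
\[
0<\sum_{N\ge0}c_{k,m}(N)e^{-Nt}\ll t^{-K-1}\log(1/t)=o(t^{-r/2-3/4}).
\]
Hence the positive terms and the negative terms each contribute $\gg t^{-r/2-3/4}$ in absolute value. So neither the positive part nor the negative part of $c_{k,m}(N)$ can be $o(N^{r/2-1/4})$.
\end{proof}

\section{The companion series}

For Theorem~\ref{th:D} in the boundary case $m=3k-2$, we need a little cancellation in \eqref{eq:hyp}.

\begin{lemma}\label{le:littleo}
For fixed $s\ge2$, we have $[q^N]H_s=o(N^{s/2})$.
\end{lemma}

\begin{proof}
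Let $\beta$ be the density of a sum of $s$ independent uniform variables on $[0,1]$. It is Lipschitz and has compact support. Counting $s$-tuples by inclusion--exclusion, and discarding those with a repeated entry, gives
\[
[Q^j]\qbinom{n+s}{s}=\frac{n^{s-1}}{s!}\beta(j/n)+O(n^{s-2})
\]
uniformly in $j$. Fix $\delta$ and $S$, and let $u_n$ be as in the proof of Lemma~\ref{le:H}. For $1\le n\le\sqrt{N/2}-O(1)$, the number $u_n$ is the sum of these coefficients over all $j\equiv\frac{M+1}2(N-n-2\Sigma S)\pmod M$. As $M=2n+O(1)$, we obtain
\[
u_n=\frac{n^{s-1}}{s!}\,\widetilde\beta\Big(\frac{N-n}2+\frac N{2M}-\frac14\Big)+O(n^{s-2}),\qquad\widetilde\beta(x):=\sum_{l\in\mathbb Z}\beta(2x+2l).
\]
The remaining values of $n$ contribute $O(N^{(s-1)/2})$.

Fix $0<x<y$ and a nonzero integer $h$. On $x\sqrt N\le n\le y\sqrt N$, the phase $h(N/(2M)-n/2)$ has second derivative of order $N^{-1/2}$. By van der Corput's estimate \cite[Theorem~5.9]{Tit}, the corresponding exponential sum is $O(N^{1/4})$. So the arguments of $\widetilde\beta$ are equidistributed modulo $1$ on every such range. It follows that $N^{-s/2}\sum_nu_n$ tends to a limit independent of $\delta$ and $S$. These limits cancel in \eqref{eq:hyp}, because $\sum_S(-1)^{|S|}=0$.
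\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:D}]
Each term of \eqref{eq:CW} has $j+1$ factors in its denominator, among them $1-q^{2j-1}$ and $1-q^{2j}$. Thus $q=1$ is the only pole of $R_j$ of order $j+1$, and
\[
[q^N]R_j\sim\frac{(2j-2)!!}{j!\,((2j-1)!!)^2}N^j.
\]
For $m<k$, we get \eqref{eq:asym} from Lemma~\ref{le:finite}. For $k\le m\le3k-2$, we get it from the decomposition in Section~\ref{se:hyp} together with Lemmas~\ref{le:R}, \ref{le:H} and \ref{le:littleo}.

Next, $[q^N]\psi(q)^2/(1-Q)$ counts the pairs of triangular numbers whose sum is at most $N$ and has the parity of $N$. This count is asymptotic to $\pi N/4$. Convolution with $1/(Q^2)_{K-1}$ gives
\[
[q^N]P_k\sim\frac{\pi N^K}{2\,K!\,(2K)!!}.
\]
By Wallis' inequality,
\[
\frac{(2K-2)!!\,(2K)!!}{((2K-1)!!)^2}>\frac\pi2,
\]
so $D'(k,m,N)$ is eventually positive when $m\le3k-2$. When $m\ge3k-1$, we have $[q^N]P_k=o(N^{(m-k)/2-1/4})$, and the sign changes follow from Theorem~\ref{th:main}(iii).
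\end{proof}

\begin{thebibliography}{9}

\bibitem{AEB}
G. E. Andrews and M. El Bachraoui, Certain positive $q$-series and inequalities for two-color partitions, \emph{Arab. J. Math.}, doi:10.1007/s40065-025-00567-3; arXiv:2507.09276.

\bibitem{BBK}
K. Banerjee, K. Bringmann, and W. J. Keith, On a conjecture of Andrews and Bachraoui, arXiv:2601.04014.

\bibitem{CW}
S. Chern and C. Wang, Proof of the Andrews--El Bachraoui positivity conjecture, arXiv:2601.19845.

\bibitem{GR}
G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Hardy}
G. H. Hardy, On Dirichlet's divisor problem, \emph{Proc. London Math. Soc. (2)} \textbf{15} (1916), 1--25.

\bibitem{LX}
E. H. Liu and E. X. W. Xia, A proof of Andrews--El Bachraoui's conjecture on the parity of coefficients of a $q$-series, arXiv:2607.07145.

\bibitem{Shen}
Y.-C. Shen, Combinatorial properties of two-color partitions whose smallest part is odd, arXiv:2612.10649.

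\bibitem{Sz}
G. Szekeres, Some asymptotic formulae in the theory of partitions (II), \emph{Quart. J. Math. Oxford (2)} \textbf{4} (1953), 96--111.

\bibitem{Tit}
E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
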